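# An elementary proof of sharp energy decay for damped linear water waves on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard, Marzuola and Wang proved polynomial energy decay for $u_{tt}+\chi u_t+|D|u=0$ on the circle. We prove both parts of their theorem by one short argument. An exact substitution turns the nonlocal stationary equation into a forced harmonic oscillator, and Plancherel's theorem turns the resulting estimate into decay. No microlocal analysis, commutator estimate or Tauberian theorem is used. The argument also removes the loss in their exponent for finitely degenerate damping, and it allows the damping to have jumps.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\|\cdot\|$ be the norm of $L^2(\mathbb T)$, and let $|D|e^{inx}=|n|e^{inx}$. Throughout, $\chi\in L^\infty(\mathbb T)$ satisfies $\chi\ge0$ and $\int\chi>0$. We consider

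$$
u_{tt}+\chi u_t+|D|u=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in H^1\times H^{1/2},\tag{1}
$$

and write

$$
E(t)=\||D|^{1/2}u(t)\|^2+\|u_t(t)\|^2,\qquad I=\|u_0\|_{H^1}^2+\|u_1\|_{H^{1/2}}^2 .
$$

### Previous results

The main theorem of Alazard, Marzuola and Wang [AMW, Theorem 1] has two parts.

**(A)** If $\chi\in C^{0,\beta}$ with $\beta>\frac12$, then $E(t)\le Ct^{-2}I$.

**(B)** If $\chi$ is smooth and has finitely many zeros, of finite maximal order $2N$, then $E(t)\le C_\gamma t^{-2-1/N+\gamma}I$ for arbitrarily small $\gamma>0$.

Their proof of (A) uses paradifferential calculus, semiclassical cutoffs and a positive commutator argument. Part (B) needs a separate argument, by second microlocalization at the zeros of $\chi$. Both parts then rely on the Borichev–Tomilov theorem [BT], in the form given by Anantharaman and Léautaud [AL].

Two later papers treat compact manifolds under a geometric control condition. Kleinhenz and Wang [KW] obtained the rate $t^{-1}$ for bounded damping. Wang and Wang [WW] obtained $t^{-1/(1-2\beta)}$ when $\sqrt\chi\in C^{0,\beta}$ and $0\le\beta\le\frac14$, which contains (A).

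The proof in [WW] is the simplest earlier proof of (A) that we know. It replaces paradifferential calculus by a Schur test. It still uses semiclassical calculus, an escape function, Gårding's inequality and the Borichev–Tomilov theorem, and it does not give (B). We know of no proof of (B) other than the original one.

### The result

**Theorem 1.** Suppose that, for some $a\ge0$ and $K>0$,

$$
\int_{\mathbb T}\big|\sqrt{\chi(x-h)}-\sqrt{\chi(x)}\big|^2dx\le K\sqrt h\qquad\text{for all }h>0,\tag{H1}
$$

$$
|\{x\in\mathbb T:\chi(x)<\theta\}|\le K\theta^a\qquad\text{for all }\theta>0.\tag{H2}
$$

Then there is $C$ such that every solution of (1) satisfies

$$
E(t)\le C(1+t)^{-2-2a}\,I\qquad\text{for all }t\ge0 .
$$

**Theorem 1 contains (A) and (B).** Since $|\sqrt r-\sqrt s|^2\le|r-s|$, condition (H1) holds if $\chi\in C^{0,1/2}$. It also holds if $\chi$ has bounded variation, or if $\sqrt\chi\in C^{0,1/4}$. Condition (H2) always holds with $a=0$. This gives (A).

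In case (B), let $Z$ be the finite zero set of $\chi$. Taylor's formula and compactness give $\chi(x)\ge c\operatorname{dist}(x,Z)^{2N}$ with $c>0$. So (H2) holds with $a=1/(2N)$, which gives (B) with $\gamma=0$.

**What is new.** The main contribution is the proof, in Sections 2 and 3. It treats (A) and (B) together and uses no result from the papers above. It rests on two observations.

- If $(|D|-\lambda)u=g$, then $v=2\lambda(|D|+\lambda)^{-1}u$ solves the ordinary differential equation $v''+\lambda^2v=-2\lambda g$. No frequency cutoffs are needed.
- Up to a small error, $v'/\lambda$ is $v$ translated by a quarter of a wavelength. A change of variables therefore replaces the commutator estimates.

The proof also gives two improvements. In (B) it reaches the exponent $2+1/N$, which we show to be optimal in Section 4. For damping of bounded variation, such as the indicator function of an interval, it gives $t^{-2}$. For such an indicator, [KW] and [WW] give $t^{-1}$. Unlike the methods of those two papers, ours is one-dimensional.

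**Credit.** Relating the resolvent of a fractional Laplacian to the Helmholtz resolvent is a known device in scattering theory; see [ZCV] and its references. Estimates are also transferred from the Laplacian to its powers in [KW]. Differentiating an oscillator energy in $x$ is the classical sidewise energy method. The use of a time cutoff and Plancherel's theorem comes from control theory [BZ, M]. Here it proves directly the case of [BT] that we need.

### Conventions

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\chi$, $a$ and $K$. Integrals with no indicated variable are over $\mathbb T$. We set

$$
\kappa=\frac1{1+a}\in(0,1].
$$

We take for granted the standard fact that (1) has a unique solution, with $u\in C(H^1)\cap C^1(H^{1/2})\cap C^2(L^2)$ on $[0,\infty)$. This holds because the damping is a bounded perturbation of the explicitly solvable case $\chi=0$ [P, §3.1].

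Since $E'=-2\int\chi|u_t|^2$, the energy is nonincreasing. Applying this to difference quotients in time shows that the energy of $u_t$ is nonincreasing too. As $u_{tt}(0)=-|D|u_0-\chi u_1$, we get

$$
E(t)+\|u_{tt}(t)\|^2\lesssim I\qquad(t\ge0).\tag{2}
$$

## 2. The stationary estimate

Let $P(\tau)=|D|-i\tau\chi-\tau^2$.

**Proposition 2.** Assume (H1) and (H2). For all $\tau\in\mathbb R$ and $u\in H^1(\mathbb T)$,

$$
|\tau|\,\|u\|+\||D|^{1/2}u\|\lesssim(1+|\tau|)^\kappa\,\|P(\tau)u\| .
$$

*Proof.* By complex conjugation and continuity we may assume $\tau>0$. Put

$$
\lambda=\tau^2,\qquad f=P(\tau)u,\qquad g=(|D|-\lambda)u=f+i\tau\chi u,\qquad A=\|f\|\,\|u\| .
$$

Every integer $n$ satisfies $\sqrt{|n|}\le2\tau+2\big||n|-\lambda\big|$, as one sees by separating the cases $|n|\le2\lambda$ and $|n|>2\lambda$. Hence

$$
\||D|^{1/2}u\|\le2\tau\|u\|+2\|g\|\lesssim\tau\|u\|+\|f\|.
$$

It is therefore enough to prove

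$$
\tau\|u\|^2\lesssim(1+\tau)^\kappa A.\tag{3}
$$

This is obvious if $\|f\|\ge\tau\|u\|$, so we may assume $\|f\|^2\le\tau A$. Taking the imaginary part of $\int f\bar u$, and then using $g=f+i\tau\chi u$, we obtain

$$
\tau\int\chi|u|^2\le A,\qquad \|g\|^2\lesssim\tau A.\tag{4}
$$

In Steps 1–3 we assume $\tau\ge1$.

**Step 1. The oscillator.** Let $v=2\lambda(|D|+\lambda)^{-1}u\in H^2(\mathbb T)$. Since $|D|^2=-\partial_x^2$ and $u-v=(|D|+\lambda)^{-1}g$,

$$
v''+\lambda^2v=-2\lambda g,\qquad \|u-v\|\le\|g\|/\lambda.\tag{5}
$$

Define

$$
\rho=|v|^2+|v'/\lambda|^2,\qquad m=\max_{\mathbb T}\rho,\qquad B=\tau\int\chi\rho .
$$

The quotient $4(\lambda^2+n^2)/(\lambda+|n|)^2$ lies in $[2,4]$, so Parseval's identity gives

$$
2\|u\|^2\le\int\rho\le4\|u\|^2.\tag{6}
$$

The function $\rho$ is absolutely continuous, and (5) gives $\rho'=-4\operatorname{Re}(g\,\overline{v'}/\lambda)$. Thus $|\rho'|\le4(|f|+\tau\chi|u|)\sqrt\rho$. By the Cauchy–Schwarz inequality, (4) and (6),

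$$
m\le\min_{\mathbb T}\rho+\int|\rho'|\le\frac{B}{\tau\int\chi}+8A+4\sqrt{AB}.\tag{7}
$$

**Step 2. A quarter of a wavelength.** Let $h=\pi/(2\lambda)$. Variation of constants in (5) gives

$$
v(x+h)=\frac{v'(x)}\lambda-2\int_0^h\cos(\lambda s)\,g(x+s)\,ds .
$$

By Minkowski's inequality, $\|v'/\lambda-v(\cdot+h)\|\le2\|g\|/\lambda$. Moreover, (H1) and the bound $|v|^2\le m$ give

$$
\int\chi\,|v(\cdot+h)|^2=\int\chi(\cdot-h)\,|v|^2\le2\int\chi|v|^2+2K\sqrt h\,m .
$$

These two bounds, together with $\|u-v\|\le\|g\|/\lambda$ and $\sqrt h\lesssim1/\tau$, yield

$$
\int\chi\rho\lesssim\int\chi|u|^2+\frac{\|g\|^2}{\lambda^2}+\frac m\tau .
$$

Multiplying by $\tau$ and using (4), we find

$$
B\lesssim A+m.\tag{8}
$$

**Step 3. Large $\tau$.** By (7) and (8),

$$
B\le C_1\big(A+\sqrt{AB}+B/\tau\big)
$$

with a constant $C_1\ge1$ independent of $\tau$ and $u$. Let $\tau\ge\tau_0:=2C_1$. Then $B\le2C_1(A+\sqrt{AB})$, so $B\lesssim A$. By (7), also $m\lesssim A$.

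Now split $\int\rho$ over the sets $\{\chi<\theta\}$ and $\{\chi\ge\theta\}$. By (6) and (H2),

$$
2\|u\|^2\le K\theta^a m+\frac B{\tau\theta}\lesssim\Big(\theta^a+\frac1{\tau\theta}\Big)A .
$$

For $\theta=\tau^{-\kappa}$, both terms in parentheses equal $\tau^{\kappa-1}$. This proves (3) for $\tau\ge\tau_0$.

**Step 4. Bounded $\tau$.** Let $0<\tau\le\tau_0$, and let $p$ be the part of the Fourier series of $u$ with $|n|\le\tau_0^2+1$. For the other frequencies $|n|-\lambda\ge1$, so $\|u-p\|\le\|g\|$.

A nonzero trigonometric polynomial has only finitely many zeros. Hence $(\int\chi|p|^2)^{1/2}$ is a norm on the fixed finite-dimensional space in which $p$ lies, and it is equivalent to $\|p\|$. By (4),

$$
\|u\|^2\lesssim\int\chi|p|^2+\|g\|^2\lesssim\int\chi|u|^2+\|g\|^2\lesssim\frac A\tau+\tau A\lesssim\frac A\tau .
$$

This proves (3) in the remaining range. ∎

## 3. Proof of Theorem 1

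Normalize $I=1$, so that (2) reads $E+\|u_{tt}\|^2\lesssim1$.

Integrating (1) over $\mathbb T$ shows that $\int(u_t+\chi u)$ is constant in time. We make it zero by subtracting a constant from $u$. This does not affect the equation, $E$ or $u_{tt}$. Then $|\int\chi u|\lesssim\|u_t\|$. If $\mu(t)$ is the mean of $u(t)$, we have

$$
\|u-\mu\|\le\||D|^{1/2}u\|,\qquad |\mu|\int\chi\le\Big|\int\chi u\Big|+\|\chi\|\,\|u-\mu\|.
$$

Therefore

$$
\|u(t)\|^2\lesssim E(t).\tag{9}
$$

Fix $\psi\in C_c^\infty((1,4))$ with $\psi=1$ on $[2,3]$. For $T\ge1$ put $\psi_T(t)=\psi(t/T)$ and $w=\psi_Tu$, extended by zero to $t<0$. Then

$$
w_{tt}+\chi w_t+|D|w=F:=2\psi_T'u_t+(\psi_T''+\chi\psi_T')u .
$$

The functions $\psi_T'$, $\psi_T''$ and $\psi_T'''$ are $O(1/T)$ and are supported in $[T,4T]$. So (2), (9) and the monotonicity of $E$ give

$$
\int_{\mathbb R}\|F\|^2dt\lesssim\frac{E(T)}T,\qquad
\int_{\mathbb R}\big(\|F\|^2+\|F_t\|^2\big)dt\lesssim\frac1T.\tag{10}
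$$

Let $\widetilde w(\tau)=(2\pi)^{-1/2}\int_{\mathbb R}e^{i\tau t}w(t)\,dt$, and define $\widetilde F$ in the same way. Then $\widetilde w(\tau)\in H^1$ and $P(\tau)\widetilde w(\tau)=\widetilde F(\tau)$. Recall that $w=u$ on $[2T,3T]$. Plancherel's theorem, Proposition 2, Hölder's inequality and (10) give

$$
\begin{aligned}
T\,E(3T)&\le\int_{\mathbb R}\big(\|w_t\|^2+\||D|^{1/2}w\|^2\big)dt
\lesssim\int_{\mathbb R}(1+\tau^2)^\kappa\|\widetilde F\|^2d\tau\\
&\le\Big(\int_{\mathbb R}\|\widetilde F\|^2d\tau\Big)^{1-\kappa}
\Big(\int_{\mathbb R}(1+\tau^2)\|\widetilde F\|^2d\tau\Big)^{\kappa}
\lesssim\frac{E(T)^{1-\kappa}}T .
\end{aligned}
$$

When $\kappa=1$, factors with exponent $1-\kappa$ are read as $1$.

In terms of $y(t)=t^{2/\kappa}E(t)$, we have proved

$$
y(3T)\le C_2\,y(T)^{1-\kappa}\qquad(T\ge1).
$$

By (2), we can choose $M\ge C_2^{1/\kappa}$, independent of the data, such that $y\le M$ on $[0,3]$. If $T\ge1$ and $y(T)\le M$, then $y(3T)\le C_2M^{1-\kappa}\le M$. By induction, $y\le M$ on $[0,\infty)$. Since $2/\kappa=2+2a$ and $E\lesssim1$, the theorem follows. ∎

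## 4. Complements

Nothing in this section is needed for Theorem 1.

### The resolvent bounds

The operator $P(\tau):H^1\to L^2$ is a compact perturbation of the isomorphism $|D|+1$. By Proposition 2 it is injective for real $\tau\ne0$, and hence invertible. Thus (H1) and (H2) imply

$$
\|P(\tau)^{-1}\|_{L^2\to L^2}\lesssim|\tau|^{-a/(1+a)}\qquad(\tau\in\mathbb R,\ |\tau|\ge1).\tag{11}
$$

The right side is $1$ for $a=0$ and $|\tau|^{-1/(2N+1)}$ for $a=1/(2N)$. So we also recover both parts of [AMW, Theorem 2], the second without its loss in the exponent.

### The examples proposed by Wang and Wang

Wang and Wang [WW, §1] conjecture that their rates are optimal, and propose the dampings

$$
\chi_\beta(x)=(\cos x)^{2\beta}\,\mathbf 1_{(-\pi/2,\pi/2)}(x)
$$

as extremal examples. For equation (1) and $0\le\beta<\frac14$, their proposal asks for real $\tau_n\to\infty$ and $\|q_n\|=1$ with $\|P(\tau_n)q_n\|=O(\tau_n^{4\beta-1})$.

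Each $\chi_\beta$ has bounded variation, so (11) shows that no such sequence exists. All these dampings give decay at the rate $t^{-2}$. This does not decide whether other Hölder dampings attain the rates of [WW].

### Optimality

The following argument rescales the quasimodes used in [AMW] for the case $a=0$.

**Proposition 3.** Let $a\ge0$ and $c>0$. Suppose that, for every small $\theta>0$, there is an interval of length $c\theta^a$ on which $\chi\le\theta$. Then there are $c'>0$, times $t_k\to\infty$ and, for each $k$, a nonzero solution of (1) with

$$
E(t_k)\ge c'\,t_k^{-2-2a}\,I .
$$

*Proof.* Constants may now also depend on $c$. Let $k$ be a large integer, and put $\tau=\sqrt k$ and $\theta=\tau^{-\kappa}$. Choose a smooth $\phi$ supported in the corresponding interval, with $\|\phi\|=1$ and $\|\phi'\|\lesssim\theta^{-a}=\tau^{1-\kappa}$. Put $q=\phi e^{ikx}$. Since $\big||n|-k\big|\le|n-k|$,

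$$
\|P(\tau)q\|\le\|\phi'\|+\tau\theta\le C_3\tau^{1-\kappa}.
$$

Let $u$ solve (1) with data $(q,-i\tau q)$. We have $\|q\|_{H^{1/2}}^2\lesssim\|q\|\,\|q\|_{H^1}\lesssim\tau^2$, so $I\lesssim\tau^4$.

The function $z=u-e^{-i\tau t}q$ has zero initial data and solves the damped equation with source $-e^{-i\tau t}P(\tau)q$. Its energy $E_z$ satisfies $E_z'\le2\|P(\tau)q\|\sqrt{E_z}$, and hence $\|z_t(t)\|\le C_3t\,\tau^{1-\kappa}$.

At time $t_k=\tau^\kappa/(2C_3)$ this gives $\|u_t(t_k)\|\ge\tau/2$. Therefore $E(t_k)/I\gtrsim\tau^{-2}\gtrsim t_k^{-2-2a}$. ∎

A zero of order $2N$ satisfies the hypothesis with $a=1/(2N)$. So $2+1/N$ is the exact uniform decay exponent in case (B).

## References

[AMW] T. Alazard, J. L. Marzuola and J. Wang, *Damping for fractional wave equations and applications to water waves*, J. Math. Pures Appl. 196 (2025), 103692; arXiv:2308.09288.

[AL] N. Anantharaman and M. Léautaud, *Sharp polynomial decay rates for the damped wave equation on the torus*, Anal. PDE 7 (2014), 159–214.

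[BT] A. Borichev and Y. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010), 455–478.

[BZ] N. Burq and M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004), 443–471.

[KW] P. Kleinhenz and R. P. T. Wang, *Optimal backward uniqueness and polynomial stability of second order equations with unbounded damping*, arXiv:2310.19911.

[M] L. Miller, *Resolvent conditions for the control of unitary groups and their approximations*, J. Spectr. Theory 2 (2012), 1–55.

[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[WW] J. Wang and R. P. T. Wang, *Hölder damping for fractional wave equations*, arXiv:2510.15213.

[ZCV] D. Zilberberg, F. Cakoni and M. S. Vogelius, *Limiting absorption principle and radiation condition for the fractional Helmholtz equation*, arXiv:2602.18387.
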